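\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Hei}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf Identification of Operators with Measurable\\ and Unbounded Spreading Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An operator is bandlimited to $M\subseteq\R^{2d}$ if its spreading function vanishes outside $M$. Such operators are known to be stably determined by their response to one input if $M$ is compact and has measure less than one. We remove the compactness assumption. Every measurable set whose measure is below an absolute constant, bounded or not, admits an identifier, with bounds independent of the set and the dimension. For bounded measurable sets the threshold is exactly one, and identification fails for a triangle of area one. The main step is a dimension free bound on the condition number of finite Gabor systems.
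\end{abstract}

\section{Introduction}

Every Hilbert--Schmidt operator on $L^2(\R^d)$ is a superposition $H_\eta=\int\eta(z)\pi(z)\,dz$ of time--frequency shifts, and $\|H_\eta\|_{HS}=\|\eta\|_{L^2}$. The operator Paley--Wiener space $OPW(M)$ consists of those $H_\eta$ whose spreading function $\eta$ vanishes almost everywhere outside $M\subseteq\R^{2d}$. A distribution $g$ identifies this space if $\|Hg\|_{L^2}\asymp\|H\|_{HS}$ on it. With $\mu$ denoting Lebesgue measure, the basic criterion of operator sampling reads as follows \cite{PW06}, \cite[Theorem 1.3]{Pfa10}.

\begin{theorem}\label{thm:old}
Let $M\subseteq\R^2$. If $M$ is compact and $\mu(M)<1$, then a weighted delta train identifies $OPW(M)$. If $M$ is open and $\mu(M)>1$, then no tempered distribution does.
\end{theorem}

The proof approximates $M$ by finitely many rectangles. Accordingly, the general form of this result, Theorems 4.6 and 4.7 in \cite{Pfa10}, is stated in terms of Jordan content. It says nothing about an unbounded set, or about a dense open subset of a large square, however small its measure. Pfander poses the case of unbounded sets of measure less than one as an open problem in \cite[Section 5]{Pfa10}. Our results can be summarized as follows.

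\begin{theorem}\label{thm:simple}
Let $d\geq1$ and let $M\subseteq\R^{2d}$ be Lebesgue measurable.
\begin{enumerate}
\item If $\mu(M)<10^{-7}$, then there exists $g$ with
\[
 \tfrac12\|H\|_{HS}\leq\|Hg\|_{L^2}\leq6\|H\|_{HS},\quad H\in OPW(M).
\]
\item If $M$ is bounded and $\mu(M)<1$, then $OPW(M)$ is identifiable.
\item If $\mu(M)>1$, then $OPW(M)$ is not identifiable. Identifiability also fails for a bounded convex set of measure one.
\end{enumerate}
\end{theorem}

For bounded sets, the theorem determines exactly which values of the measure guarantee identifiability. For unbounded sets, it solves Pfander's problem up to the value of the constant, which we have not optimized. It falls short of the full statement: \emph{unbounded sets with $10^{-7}\leq\mu(M)<1$ are not covered}. Also, we treat only Hilbert--Schmidt operators, not the weighted mixed norm classes of \cite{Pfa10}, and our identifiers are not delta trains. In part 1 this last feature is unavoidable, see Proposition~\ref{prop:support}.

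The size criterion goes back to Kailath \cite{Kai62} and Bello \cite{Bel69}. It was proven for rectangles by Kozek and Pfander \cite{KP06}, and in the form above by Pfander and Walnut \cite{PW06}. Walnut, Pfander and Kailath \cite{WPK15} extended operator sampling to higher dimensions, using a theorem of Malikiosis \cite{Mal15}. Closest to our topic is \cite{PW16}, where Pfander and Walnut characterize the sets identified by periodic delta trains with generic weights. Some of these sets are unbounded, but all of them lie in a fundamental domain of a lattice, and \cite{PW16} gives sets of arbitrarily small measure which violate the characterization. For functions in place of operators, sampling with unbounded spectrum of finite measure is due to Nitzan, Olevskii and Ulanovskii \cite{NOU16}.

Unbounded sets are difficult because one needs constants that do not depend on the shape of $M$. The linear independence theorems for finite Gabor systems \cite{LPW05,Mal15} give no such constants. A random window in $\C^p$ does, but the estimate of Pfander and Rauhut \cite[Theorem 3.1]{PR10} covers only about $p/\log p$ time--frequency shifts. Theorem~\ref{thm:finite} below shows that a suitably chosen window handles any prescribed set of $10^{-7}p$ shifts.

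Section~\ref{sec:background} collects background. Section~\ref{sec:finite} proves the result on finite Gabor systems. In Section~\ref{sec:main} we state and prove the results on operators, and Section~\ref{sec:outlook} discusses what remains open.

\section{Background}\label{sec:background}

\subsection{Identifiers and the space $M^\infty$}

For $z=(t,\nu)\in\R^{2d}$ let $\pi(z)f(y)=e^{2\pi i\nu\cdot y}f(y-t)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Fix an $L^2$-normalized Gaussian $\varphi$. The modulation space $M^\infty(\R^d)$ consists of all $g\in\mathcal S'(\R^d)$ with $\|g\|_{M^\infty}=\sup|V_g\varphi|<\infty$. Bounded sequences in $M^\infty$ have weak-$\ast$ convergent subsequences \cite{Gro01}. We write $\Phi_g\eta=H_\eta g$, that is,
\[
 \langle\Phi_g\eta,f\rangle=\int\eta\,\overline{V_gf},\quad f\in\mathcal S(\R^d).
\]
This makes sense for all $g\in\mathcal S'$ if $\eta\in L^2$ has bounded support, and for all $\eta\in L^1$ if $g\in M^\infty$.

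\begin{definition}
A distribution $g\in\mathcal S'(\R^d)$ \emph{identifies} $OPW(M)$ with bounds $A,B>0$ if
\begin{equation}\label{eq:ident}
 A\|\eta\|_{L^2}\leq\|\Phi_g\eta\|_{L^2}\leq B\|\eta\|_{L^2}
\end{equation}
for all $\eta\in L^2(M)$ with bounded support.
\end{definition}

If $g\in M^\infty$ and $\mu(M)<\infty$, then \eqref{eq:ident} extends to all of $L^2(M)\subseteq L^1$ by truncation. The spreading function of $\pi(z)H_\eta$ has modulus $|\eta(\cdot-z)|$, so an identifier for $M$ identifies every translate of $M$ with the same bounds. For $u=(a,b)$ let $e_u(t,\nu)=e^{2\pi i(\nu\cdot a-b\cdot t)}$. Then $\pi(u)^*\pi(z)\pi(u)=e_u(z)\pi(z)$, and hence
\begin{equation}\label{eq:cov}
 \pi(u)^*\Phi_g\eta=\Phi_{\pi(u)^*g}(e_u\eta).
\end{equation}

\begin{lemma}\label{lem:Minfty}
Let $S\subseteq\R^{2d}$ be bounded with $\mu(S)>0$.
\begin{enumerate}
\item We have $\|\Phi_g\|_{L^2(S)\to L^2}\asymp\|g\|_{M^\infty}$ for $g\in\mathcal S'$, with constants depending only on $S$.
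\item If $g_n$ is bounded in $M^\infty$ and tends to $g$ weak-$\ast$, then $\Phi_{g_n}\eta\to\Phi_g\eta$ in $L^2$ for all $\eta\in L^2(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound for $\|\Phi_g\|$ is the case $p=q=2$ of \cite[Theorem 3.3]{Pfa10}. Conversely, if $\|\Phi_g\|\leq B$, then testing with $\pi(w)\varphi$ gives $\|V_g\varphi\|_{L^2(S+w)}\leq B$ for all $w$. Averaging over $w$ bounds the $L^2$ norm of $V_g\varphi$ on every unit cube by $C_SB$. Now use $|V_g\varphi|\leq|V_g\varphi|*|V_\varphi\varphi|$ \cite[Lemma 11.3.3]{Gro01}.

By part 1, it suffices to prove part 2 for $\eta\in C_c^\infty$. Then $H_\eta$ has a Schwartz kernel, so $H_\eta g_n$ converges pointwise and is dominated by a rapidly decreasing function.
\end{proof}

\subsection{Periodic delta trains}

We recall the discretization that underlies \cite{PW06,PW16}. Let $\Lambda_1\subseteq\Lambda_0$ be lattices in $\R^d$ of index $L$. Put $\Lambda=\Lambda_0\times\Lambda_1^\perp$, where $\perp$ denotes the dual lattice, and let $F=F_0\times F_1$ be a product of bounded fundamental domains, so that $\mu(F)=1/L$. For $c\in\C^{\Lambda_0/\Lambda_1}$ and $\lambda=(s,\omega)\in\Lambda$ set
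\[
 (\pi(\lambda)c)_t=e^{2\pi i\omega\cdot t}c_{t-s},\qquad g_c=(L\mu(F_1))^{-1/2}\sum_{t\in\Lambda_0}c_t\delta_t\in M^\infty.
\]

\begin{lemma}\label{lem:zak}
Let $\eta\in L^2$ have bounded support and let $I\subseteq\Lambda_0/\Lambda_1$. There are functions $x_\lambda$ on $F$ with $|x_\lambda(u)|=|\eta(u+\lambda)|$ and
\[
 \int_{F_0+I+\Lambda_1}|\Phi_{g_c}\eta|^2=\int_F\frac1L\sum_{t\in I}\Big|\sum_{\lambda\in\Lambda}x_\lambda(u)(\pi(\lambda)c)_t\Big|^2du.
\]
\end{lemma}

\begin{proof}
Set $x_{(s,\omega)}(a,b)=e^{2\pi i\omega\cdot a}\eta(a+s,b+\omega)$. For $a\in F_0$ and $t\in\Lambda_0$,
\[
 \Phi_{g_c}\eta(a+t)=(L\mu(F_1))^{-1/2}\int_{F_1}e^{2\pi ib\cdot(a+t)}\sum_\lambda x_\lambda(a,b)(\pi(\lambda)c)_t\,db.
\]
The sum depends only on the class of $t$ modulo $\Lambda_1$. Apply Parseval's identity in each class and integrate over $a$.
\end{proof}

\section{Well conditioned finite Gabor systems}\label{sec:finite}

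Let $p$ be prime and $G=\Z_p^2$, and let $\pi(\lambda)$, $\lambda\in G$, be the time--frequency shifts on $\C^p$. They are orthogonal for the trace pairing. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for operator norms. For $\Gamma\subseteq G$ and $c\in\C^p$ define
\[
 X(c):\C^\Gamma\to\C^p,\qquad X(c)x=p^{-1/2}\sum_{\lambda\in\Gamma}x_\lambda\pi(\lambda)c.
\]

\begin{theorem}\label{thm:finite}
If $1\leq|\Gamma|\leq10^{-7}p$, then there exists $c\in\C^p$ with $\frac12|x|\leq|X(c)x|\leq6|x|$ for all $x\in\C^\Gamma$.
\end{theorem}

The proof corrects a Gaussian window by projecting it onto convex sets. This leaves an error that is controlled only in Hilbert--Schmidt norm. We therefore construct a continuous family of corrected windows on which the Heisenberg group acts. A theorem of Borsuk--Ulam type then selects a member whose error is small in operator norm.

Throughout, $\gamma$ is a standard Gaussian vector of the real Euclidean space at hand. In $\C^p=\R^{2p}$ this means $\E\gamma\gamma^*=2I$.

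\subsection{A Gaussian distance estimate}

The first lemma is a variant of the matrix small ball theorem of Akbas and Sra \cite{AS26}, in which only the number of columns enters. The method of proof is adapted from Kathuria \cite{Kat26}, who uses Lehner's formula \cite{Leh99} with an adjustable covariance as a potential.

\begin{lemma}\label{lem:dist}
Let $\mathcal A$ be a real linear map from $\R^n$ to complex matrices with $m$ columns. Assume that $\E\mathcal A(\gamma)^*\mathcal A(\gamma)\leq\sigma^2I$ and $\E\mathcal A(\gamma)\mathcal A(\gamma)^*\leq\sigma^2I$. Then $K=\{x:\|\mathcal A(x)\|\leq4\sigma\}$ satisfies $\E\dist(\gamma,K)^2\leq4m$.
\end{lemma}

\begin{proof}
Let $\sigma=1$, and let $S(x)$ be the real form of $\left(\begin{smallmatrix}0&\mathcal A(x)\\ \mathcal A(x)^*&0\end{smallmatrix}\right)$. It is real symmetric, has norm $\|\mathcal A(x)\|$, and its spectrum is symmetric about zero. With $S_j=S(e_j)$ and $\Sigma=\sum S_j^2$ we have $\Sigma\leq I$ and $\tr\Sigma\leq4m$. Passing to $(\ker S)^\perp$, we may assume that $K$ is compact. Put
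\[
 u(x,t)=\E\dist(x+\sqrt{1-t}\,\gamma,K)^2.
\]
For $t<1$ this function is smooth, with $\partial_tu=-\frac12\Delta u$ and $0\leq\nabla^2u\leq2I$.

For $t\in[0,1]$ and real symmetric matrices $0\leq C\leq I$ and $W>0$, set
\[
 s=2(1-t),\quad Z=W^{-1},\quad\mathcal E(Z)=\sum_{i,j}C_{ij}S_iZS_j,\quad D=4I-S(x)-W-s\mathcal E(Z).
\]
On the set of $(x,t,C,W)$ with $D>0$ define
\[
 U=-\log\det(D/2)-\log\det(W/2)+(1-t)\tr(I-C).
\]
There $x\in K$ and $\tr(D+W)\leq4\tr I$, so $U\geq0$. At $(0,0,I,2I)$ we have $U=-\log\det(I-\Sigma/2)\leq4m$. It thus suffices to prove $U\geq u$.

Fix $\epsilon>0$. The function $U-u+\epsilon(1-t)$ attains its minimum, because $D,W\leq8I$ and $U\to\infty$ when $D$ or $W$ degenerates. If the minimum is attained at $t=1$, then it is nonnegative, since $u(x,1)=0$ on $K$. We show that it cannot be attained at $t<1$, and then let $\epsilon\to0$.

At a minimum with $t<1$, put $S_i'=S(C^{1/2}e_i)$ and $Q_{ij}=\tr(D^{-1}S_i'ZS_j')$. The matrix $Q$ is positive semidefinite. Varying $W$ gives
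\begin{equation}\label{eq:W}
 D^{-1}=Z+sZ\mathcal E(D^{-1})Z\geq Z.
\end{equation}
Replacing $C$ by $C-hvv^T$, with $v=C^{1/2}w$ and small $h>0$, gives $s\langle Qw,w\rangle\leq(1-t)|v|^2$. Hence $Q\leq\frac12I$.

Next replace $(x,W)$ by $(x+hC^{1/2}e_k,\,W-hS_k')$. The coefficient of $h^2$ in $U$ is
\[
 \tfrac12\tr(ZS_k'ZS_k')+s\tr\big(D^{-1}\mathcal E(ZS_k'ZS_k'Z)\big)+\tfrac{s^2}2\|\mathcal T(Z^{1/2}S_k'Z^{1/2})\|_{HS}^2,
\]
where $\mathcal T(Y)=\sum_iN_iYN_i^T$ and $N_i=D^{-1/2}S_i'Z^{1/2}$. By \eqref{eq:W}, the first two terms add up to at most $Q_{kk}$. The squared Hilbert--Schmidt norm of $\mathcal T$, acting on matrices, is $\sum_{i,j}(\tr N_i^TN_j)^2=\tr Q^2$. By \eqref{eq:W} again, the Gram matrix of the $Z^{1/2}S_k'Z^{1/2}$ is at most $Q$. We sum the second order conditions over $k$ and obtain
\[
 \tfrac12\tr(C\nabla^2u)\leq\tr Q+\tfrac{s^2}2\|Q\|\tr Q^2\leq\tfrac32\tr Q.
\]
Since $\nabla^2u\leq2I$, it follows that $\frac12\Delta u\leq\frac32\tr Q+\tr(I-C)$. The $t$-derivative of the minimized function is therefore
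\[
 -2\tr Q-\tr(I-C)+\tfrac12\Delta u-\epsilon<0,
\]
which contradicts minimality.
\end{proof}

\subsection{A Borsuk--Ulam theorem for the Heisenberg group}

Let $p$ be odd and let $\Hei=\{\zeta\pi(\lambda):|\zeta|=1,\ \lambda\in G\}\subseteq U(p)$. This is a central extension of $G$ by the circle, and we regard $G$-spaces as $\Hei$-spaces. For $N\in\N$, let $\Hei$ act freely on a Stiefel manifold of $p$-frames of very high connectivity, and triangulate the quotient. Let $E_N$ be the preimage of the $N$-skeleton. Then $E_N\to E_N/\Hei$ is a principal bundle over a finite complex of dimension $N$. The map $H^i(B\Hei)\to H^i(E_N/\Hei)$ is bijective for $i<N$ and injective for $i=N$. All cohomology has integer coefficients.

The next lemma follows the pattern of index arguments for elementary abelian groups, see \cite{Vol00}. The computation of $H^*(B\Hei)$ in its proof is due to Leary \cite{Lea91}.

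\begin{lemma}\label{lem:BU}
Let $k\geq1$ and $2k<p$. There is no equivariant map from $E_{4k}$ to a finite $G$-CW complex $\mathcal Z$ of dimension at most $k$ without $G$-fixed points.
\end{lemma}

\begin{proof}
Recall that $H^*(BG)=R\oplus R\omega$ with $R=\Z[x,y]/(px,py)$, $\deg x=\deg y=2$, $\deg\omega=3$ and $p\omega=0$. For $j\geq1$, the part $R_j$ of $R$ in degree $2j$ is the space of forms of degree $j$ over $\mathbb F_p$.

The spectral sequence of $\C P^\infty\to B\Hei\to BG$ starts from $H^*(BG)[\tau]$, $\deg\tau=2$. The class $d_3\tau$ is that of the extension. It is nonzero because $\Hei$ is not abelian, so we may take it to be $\omega$. Thus $d_3(r\tau^i)=ir\omega\tau^{i-1}$ for $r\in R$, and all classes of odd total degree below $2p$ are boundaries. In degree $2j$, $1\leq j<p$, there remain $R_j$ in the bottom row and $p\Z\tau^j$ on the fibre, and no further differential affects them. Hence
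\begin{equation}\label{eq:torsion}
 R_j\text{ embeds as the torsion subgroup of }H^{2j}(B\Hei),\quad1\leq j<p.
\end{equation}

Let $U$ run through the subgroups of $G$ of order $p$. The fixed sets $\mathcal Z^U$ are disjoint, and $G$ acts freely outside their union. As $\dim\mathcal Z\leq k$, the restriction map in Borel cohomology,
\[
 H_G^i(\mathcal Z)\longrightarrow\bigoplus_UH_G^i(\mathcal Z^U),
\]
is bijective for $i>k$. So $x^k=\sum_U\xi_U$ in $H^{2k}_G(\mathcal Z)$, where $\xi_U$ restricts to $x^k$ on $\mathcal Z^U$ and to zero on the other fixed sets. Clearly $p\xi_U=0$. Let $\ell_U\in R_1$ be a nonzero class inflated from $G/U$. Since $G/U$ acts freely on $\mathcal Z^U$, the class $\ell_U^k$ vanishes there. Therefore $\ell_U^k\xi_U=0$.

An equivariant map $E_{4k}\to\mathcal Z$ induces a homomorphism of $R$-algebras $H_G^*(\mathcal Z)\to H^*(E_{4k}/\Hei)$. By \eqref{eq:torsion}, the image of $\xi_U$ is a form $r_U\in R_k$, and $\ell_U^kr_U=0$ in $R_{2k}$. Hence $r_U=0$ for all $U$. This gives $x^k=0$ in $R_k$, which is false.
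\end{proof}

\begin{proposition}\label{prop:select}
Let $G$ act orthogonally on a Euclidean space $\mathcal H$ with no nonzero fixed vector. Let $\|\cdot\|_K$ be an invariant seminorm whose unit ball $K$ satisfies $\E\dist(\gamma,K)^2\leq\kappa$, $\kappa\in\N$. Put $k=5625\kappa$ and assume $2k<p$. Then for every continuous equivariant map $y:E_{4k}\to\mathcal H$ there exists $e$ with
\[
 \|y(e)\|_K\leq\kappa^{-1/2}|y(e)|.
\]
\end{proposition}

\begin{proof}
Let $\mathbb S$ be the sphere of radius $r=4\sqrt\kappa$ in $\mathcal H$. If the claim fails, then $ry/|y|$ maps $E_{4k}$ equivariantly into $\{y\in\mathbb S:\|y\|_K\geq4\}$. We shall map this set equivariantly to a complex excluded by Lemma~\ref{lem:BU}.

The function $\phi(y)=\frac12\E\dist(y+\gamma,K)^2$ is smooth, convex, even and invariant. Let $\rho(y)$ be $y$ minus its nearest point in $K$. Then $\nabla\phi(y)=\E\rho(y+\gamma)$ and $\nabla^2\phi(y)=\E\rho(y+\gamma)\gamma^T$. Jensen's and Bessel's inequalities give
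\begin{equation}\label{eq:phi}
 y-\nabla\phi(y)\in K,\qquad|\nabla\phi|^2\leq2\phi,\qquad\|\nabla^2\phi\|_{HS}^2\leq2\phi.
\end{equation}
Moreover, $\phi(0)\leq r^2/32$, and $2\phi\leq(r+\sqrt\kappa)^2=25\kappa$ on $\mathbb S$.

Consider $\psi(y)=r\nabla\phi(y)/|\nabla\phi(y)|$ on the set
\[
 \mathcal D=\{y\in\mathbb S:\ \|y\|_K\geq4\ \text{ or }\ \phi(y)\geq r^2/8\}.
\]
The gradient does not vanish on $\mathcal D$: in the first case by \eqref{eq:phi}, in the second because $\phi(y)>\min\phi$. By convexity,
\[
 \phi(\psi(y))\geq\phi(y)+\langle\nabla\phi(y),\psi(y)-y\rangle\geq\phi(y).
\]
If $y\in\mathcal D$ and $\phi(y)<r^2/8$, then $|\nabla\phi(y)|\leq r/2$, so $\|\psi(y)\|_K\geq2(\|y\|_K-1)\geq\frac32\|y\|_K$. Thus $\psi$ maps $\mathcal D$ to itself. As $\|\cdot\|_K$ is bounded on $\mathbb S$, some iterate of $\psi$ maps $\mathcal D$ into $\{\phi\geq r^2/8\}$.

Let $y$ be a critical point of $\phi|_{\mathbb S}$ with $\phi(y)\geq r^2/10$. Then $\nabla\phi(y)=\theta y$, where $\theta r^2\geq\phi(y)-\phi(0)\geq r^2/15$. The Hessian of $\phi|_{\mathbb S}$ at $y$ is the compression of $\nabla^2\phi-\theta I$ to the tangent space. By \eqref{eq:phi} it has at most $15^2\cdot25\kappa=k$ nonnegative eigenvalues.

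We now use two facts for a finite group acting on a closed manifold \cite{Was69}. Invariant Morse functions are $C^2$-dense among the invariant smooth functions. Their regular sublevel sets are built from equivariant handles, one for each critical orbit, whose cores have dimension equal to the Morse index. Take an invariant Morse function $\widetilde\phi$ close to $\phi|_{\mathbb S}$ and a regular value $a$ close to $r^2/9$. Then
\[
 \{\phi\geq r^2/8\}\subseteq\{\widetilde\phi\geq a\}\subseteq\{\phi\geq r^2/10\}.
\]
By compactness, all critical points of $-\widetilde\phi$ in the middle set have index at most $k$. So this set is equivariantly homotopy equivalent to a finite $G$-CW complex of dimension at most $k$. The complex has no fixed point because $\mathbb S$ has none.
\end{proof}

\subsection{Equivariant families of Gaussian measures}

The third ingredient contracts a Gaussian measure in all but $N$ directions without noticeably increasing a given expectation. It is an equivariant relative of the constructions in Gromov's waist theorem \cite{Grom03} and in Klartag's use of stochastic localization \cite{Kla18}.

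\begin{lemma}\label{lem:family}
Let $N<2p$. Let $f:\C^p\to[0,\infty)$ be continuous, $\Hei$-invariant and of polynomial growth, with $f(x)\to\infty$ as $|x|\to\infty$. There are vectors $a_e\in\C^p$ and real symmetric operators $C_e$ on $\C^p=\R^{2p}$, depending continuously and equivariantly on $e\in E_N$, such that
\[
 0\leq C_e\leq I,\qquad\tr C_e\leq N+1,\qquad\E f(a_e+C_e^{1/2}\gamma)\leq\E f(\gamma)+1.
\]
\end{lemma}

\begin{proof}
Put $n=2p$ and $\Theta(a,C)=\E f(a+C^{1/2}\gamma)$, which is smooth for $C>0$. The set
\[
 \Omega=\{(a,C):\ \tfrac1nI\leq C\leq I,\ \Theta(a,C)\leq\Theta(0,I)+1\}
\]
is compact. By the heat equation the terms of order $h^2$ cancel in
\begin{equation}\label{eq:heat}
 \Theta(a+hv,\,C-h^2vv^T)=\Theta(a,C)+h\langle\nabla_a\Theta,v\rangle+O(h^3),
\end{equation}
and the error is uniform for $(a,C)\in\Omega$ and $|v|=1$.

Start with $(a_e,C_e)=(0,I)$ and perform $J$ rounds with $h^2=(1-1/n)/J$. Each round begins with the subspaces $W_e=\R^n$ and consists of $n-N$ steps.

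Before a step, the $W_e$ form a vector bundle of rank greater than $N$ over $E_N/\Hei$. The projection of $\nabla_a\Theta(a_e,C_e)$ onto $W_e$ is a section of this bundle. Over a finite complex of dimension $N$, nowhere vanishing sections of such a bundle are dense. Choose one, $w_e$, within distance $h^2$ of the projected gradient, and put $v_e=-w_e/|w_e|$. Then $\langle\nabla_a\Theta,v_e\rangle\leq h^2$. Replace
\[
 (a_e,\ C_e,\ W_e)\quad\text{by}\quad(a_e+hv_e,\ C_e-h^2v_ev_e^T,\ W_e\cap v_e^\perp).
\]

A round subtracts $h^2(I-P_e)$ from $C_e$, where $P_e$ is an orthogonal projection of rank $N$. So $C_e\geq\frac1nI$ throughout, and $\tr C_e\leq N+1$ at the end. By \eqref{eq:heat}, each step increases $\Theta$ by at most $O(h^3)$, and there are at most $n/h^2$ steps. For large $J$ the process therefore never leaves $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

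Enlarging $\Gamma$, we may assume that $\Gamma=-\Gamma$ and $m=|\Gamma|\leq2\cdot10^{-7}p$. Put $\beta=\sqrt{m/p}$. For a $p\times p$ matrix $Y$ define the $\Gamma\times\Gamma$ matrix
\[
 \mathcal L(Y)_{\lambda\lambda'}=\tfrac1p\tr\big(\pi(\lambda)^*\pi(\lambda')Y\big).
\]
Then $\mathcal L(I)=I$ and $X(a)^*X(a')=\mathcal L(a'a^*)$. Conjugating $Y$ by an element of $\Hei$ conjugates $\mathcal L(Y)$ by a diagonal unitary matrix. In particular, $\|X(a)\|$ and $\|X(a)^*X(a')\|$ are $\Hei$-invariant.

\medskip\noindent\emph{Step 1: two convex corrections.}
We have $\E X(\gamma)^*X(\gamma)=2I$ and $\E X(\gamma)X(\gamma)^*=2\beta^2I$. By Lemma~\ref{lem:dist} with $\sigma=3/2$, the compact convex set $K=\{a:\|X(a)\|\leq6\}$ satisfies $\E\dist(\gamma,K)^2\leq4m$.

Fix $a\in K$ and let $\mathcal A(a')=X(a)^*X(a')$. Then $\E\mathcal A(\gamma)\mathcal A(\gamma)^*=2\beta^2X(a)^*X(a)\leq2(6\beta)^2I$. For the other variance, let $|x|=1$ and $H=\sum_\lambda x_\lambda\pi(\lambda)$. Since time--frequency shifts commute up to phases and $\Gamma=-\Gamma$, each $\pi(\lambda)^*H^*\pi(\lambda)$ has the same form as $H$, with a unit coefficient vector. Hence
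\[
 \E|\mathcal A(\gamma)x|^2=\frac2{p^2}\sum_{\lambda\in\Gamma}|H^*\pi(\lambda)a|^2\leq\frac{2m}p\|X(a)\|^2\leq2(6\beta)^2.
\]
Lemma~\ref{lem:dist}, applied to $X\oplus(6\beta)^{-1}\mathcal A$, shows that
\[
 K_a=\{a'\in K:\|X(a)^*X(a')\|\leq36\beta\}\quad\text{satisfies}\quad\E\dist(\gamma,K_a)^2\leq8m.
\]

For $\xi,\xi'\in\C^p$ let $\xi_0$ be the point of $K$ nearest to $\xi$, and let $\xi_0'$ be the point of $K_{\xi_0}$ nearest to $\xi'$. The sets $K_a$ are unit balls of norms that depend continuously on $a$. So $\xi_0$ and $\xi_0'$ are continuous and equivariant functions of $(\xi,\xi')$. Put $\rho=\xi-\xi_0$ and $\rho'=\xi'-\xi_0'$. If $\xi,\xi'$ are independent standard Gaussian vectors, then $\E(|\rho|^2+|\rho'|^2)\leq12m$.

\medskip\noindent\emph{Step 2: a family of approximately dual windows.}
For $x\in\C^p$ let
\[
 \xi=(x+\gamma')/\sqrt2,\qquad\xi'=(x-\gamma')/\sqrt2,\qquad f(x)=\E_{\gamma'}(|\rho|^2+|\rho'|^2),
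\]
where $\gamma'$ is a standard Gaussian vector. If $x=\gamma$ is independent of $\gamma'$, then $\xi,\xi'$ are independent and standard. Thus $\E f(\gamma)\leq12m$. The function $f$ satisfies the hypotheses of Lemma~\ref{lem:family}, which we apply with $N=90000m$.

For $e\in E_N$ take $x=a_e+C_e^{1/2}\gamma$, and form $\xi,\xi',\xi_0,\xi_0'$ as above. Then $\E(|\rho|^2+|\rho'|^2)\leq13m$. Write $\Cov(a,b)=\E(a-\E a)(b-\E b)^*$ and define
\[
 b_e=\E\xi_0\in K,\qquad b_e'=\E\xi_0'\in K,\qquad Y_e=I+\Cov(\xi_0',\xi_0).
\]
These depend continuously and equivariantly on $e$. We have
\[
 \E X(\xi_0)^*X(\xi_0')=X(b_e)^*X(b_e')+\mathcal L(Y_e)-I,
\]
and the left side has norm at most $36\beta$. Therefore
\begin{equation}\label{eq:dual}
 \|X(b_e)^*X(b_e')-I\|\leq36\beta+\|\mathcal L(Y_e)\|.
\end{equation}

To estimate $Y_e$, note that $\Cov(\xi',\xi)=\widehat C-I$ with $\widehat C=\frac12\Cov(x,x)$. Here $0\leq\widehat C\leq I$ and $\tr\widehat C\leq N$, and
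\[
 Y_e=\widehat C-\Cov(\xi',\rho)-\Cov(\rho',\xi_0).
\]
Both $\xi'$ and $\xi_0$ are $1$-Lipschitz functions of $(\gamma,\gamma')$. By the Gaussian Poincar\'e inequality, their covariance matrices are at most $2I$. Cauchy--Schwarz, applied row by row, gives $\|\Cov(a,b)\|_{HS}^2\leq\|\Cov(b,b)\|\,\E|a|^2$ for any random vectors. It follows that
\begin{equation}\label{eq:HS}
 \|Y_e\|_{HS}\leq\sqrt N+2\sqrt{13m}\leq308\sqrt m.
\end{equation}

\medskip\noindent\emph{Step 3: selection.}
Let $\mathcal H$ be the space of traceless complex $p\times p$ matrices with the real Hilbert--Schmidt inner product. The group $G$ acts on it by conjugation with no nonzero fixed vector. For a standard Gaussian $\gamma$ in $\mathcal H$, the matrix $\mathcal L(\gamma)$ has zero diagonal. Its other entries have variance $2/p$, and those in a common row or column are independent. Lemma~\ref{lem:dist} applies with $\sigma=3\beta/2$. Hence Proposition~\ref{prop:select} applies to the seminorm $\|\mathcal L(\cdot)\|/(6\beta)$, with $\kappa=4m$ and $k=22500m=N/4$.

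We obtain $e$ such that the traceless part $Y_e^0$ of $Y_e$ satisfies $\|\mathcal L(Y_e^0)\|\leq3p^{-1/2}\|Y_e\|_{HS}$. The scalar part contributes $|\tr Y_e|/p\leq p^{-1/2}\|Y_e\|_{HS}$. By \eqref{eq:dual} and \eqref{eq:HS},
\[
 \|X(b_e)^*X(b_e')-I\|\leq(36+4\cdot308)\beta<\tfrac34.
\]
Finally, let $c=(b_e+b_e')/2\in K$ and $c'=(b_e-b_e')/2$. Then $\|X(c)\|\leq6$ and
\[
 |X(c)x|^2=\operatorname{Re}\langle X(b_e')x,X(b_e)x\rangle+|X(c')x|^2\geq\tfrac14|x|^2.\tag*{$\square$}
\]

\section{Necessary and sufficient conditions for operator identification}\label{sec:main}

The following three theorems, valid for all $d\geq1$, make up Theorem~\ref{thm:simple}.

\begin{theorem}\label{thm:small}
If $M\subseteq\R^{2d}$ is measurable and $\mu(M)<10^{-7}$, then some $g\in M^\infty(\R^d)$ identifies $OPW(M)$ with bounds $\frac12$ and $6$.
\end{theorem}

\begin{theorem}\label{thm:bounded}
If $M\subseteq\R^{2d}$ is bounded and measurable and $\mu(M)<1$, then some $g\in M^\infty(\R^d)$ identifies $OPW(M)$.
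\end{theorem}

\begin{theorem}\label{thm:necessary}
No $g\in\mathcal S'(\R^d)$ identifies $OPW(M)$ in either of the following cases.
\begin{enumerate}
\item The set $M$ is measurable and $\mu(M)>1$.
\item The set $M$ is the product of the triangle $\{(t_1,\nu_1):0<t_1<1,\ |\nu_1|<1-t_1\}$ with the cube $(0,1)^{2d-2}$ in the remaining coordinates. This set has measure one.
\end{enumerate}
\end{theorem}

The unit cube is identified by $\sum_{n\in\Z^d}\delta_n$, by Lemma~\ref{lem:zak} with $L=1$. So at measure one the answer depends on the shape of the set.

Before turning to the proofs, we show that the identifier in Theorem~\ref{thm:small} cannot in general be supported on a closed discrete set.

\begin{proposition}\label{prop:support}
Let $M=\bigcup_{n\geq1}(-\epsilon_n,\epsilon_n)^d\times(-n,n)^d$ with $0<\epsilon_n\leq1$. Every identifier of $OPW(M)$ has support $\R^d$.
\end{proposition}

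\begin{proof}
Let $g$ be an identifier, so that $g\in M^\infty$ by Lemma~\ref{lem:Minfty}. The operator $f\mapsto b\cdot(a*f)$ has spreading function $a\otimes\widehat b$. Apply Lemma~\ref{lem:Minfty} with $b$ running through the translates of a fixed bandlimited function. This shows that $\|a*g\|_{L^2(Q)}\leq C\|a\|_{L^2}$ for all unit cubes $Q$ and all $a$ supported in $[-1,1]^d$.

Suppose that $g$ vanishes near $y_0$. Choose $a_n$ of norm one, supported in $(-\epsilon_n,\epsilon_n)^d$ and so close to the origin that $a_n*g=0$ on a fixed ball around $y_0$. Let $b_n=n^{d/2}b(n(\cdot-y_0))$, where $\widehat b\in C_c^\infty((-1,1)^d)$ has norm one. Then $a_n\otimes\widehat b_n\in L^2(M)$ has norm one, but $\|b_n\cdot(a_n*g)\|_{L^2}\to0$. This contradicts \eqref{eq:ident}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

First let $M$ be compact and nonempty. For a large integer $\ell$, choose a prime $p$ with $\ell^d<p\leq2\ell^d$ and set
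\[
 \Lambda_0=\ell^{-1/2}\Z^d,\qquad\Lambda_1=\ell^{-1/2}\{n\in\Z^d:\ n_1+n_2\ell+\dots+n_d\ell^{d-1}\equiv0\bmod p\}.
\]
Then $\Lambda_0/\Lambda_1\cong\Z_p$, and the operators $\pi(\lambda)$ of Lemma~\ref{lem:zak} are the time--frequency shifts indexed by $\Lambda/(\Lambda_1\times\Lambda_0^\perp)\cong\Z_p^2$.

If $n$ satisfies the congruence and $\|n\|_\infty<\ell$, then the sum is smaller than $p$ in modulus, hence zero, and so $n=0$. Thus the nonzero vectors of $\Lambda_1\times\Lambda_0^\perp$ have length at least $\sqrt\ell$. The length of a shortest nonzero vector of a lattice in $\R^d$, times the covering radius of the dual lattice, is at most $d/2$ \cite{Ban93}. Using Voronoi cells, we can therefore choose $F$ within distance $O(\ell^{-1/2})$ of the origin.

Let $\Gamma=\{\lambda\in\Lambda:(F+\lambda)\cap M\neq\emptyset\}$. For large $\ell$, this set maps injectively to $\Z_p^2$, and $|\Gamma|/p=\mu(F+\Gamma)<10^{-7}$. Take $c$ from Theorem~\ref{thm:finite}. By Lemma~\ref{lem:zak}, $g_c$ identifies $OPW(M)$ with bounds $\frac12$ and $6$.

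In general, we may enlarge $M$ to a nonempty open set of measure less than $10^{-7}$. Exhaust it by an increasing sequence of compact sets $M_n$ with $\mu(M_1)>0$, and let $g_n$ be the identifier just constructed for $M_n$. By Lemma~\ref{lem:Minfty} with $S=M_1$, the $g_n$ are bounded in $M^\infty$. Let $g$ be a weak-$\ast$ limit of a subsequence. By part 2 of that lemma, both bounds hold for $g$ on each $L^2(M_n)$. They extend to $L^2(M)$ by density. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bounded}}

Let $M\subseteq S=[-D,D]^{2d}$ with $D\in\N$, and write $\mu(M)=1-4\epsilon$. A periodic delta train will recover $\eta$ outside a set $M'$ of small measure, using only part of the output. The rest of the output is reserved for $M'$, which we handle by Theorem~\ref{thm:small}.

\medskip\noindent\emph{Step 1: identifiers supported in slabs.}
Fix an integer $q\geq(2D+1)/\epsilon$. Let $\chi\neq0$ be a smooth $q$-periodic function of $y_1$ that is supported in $[0,1]+q\Z$. For $H\in OPW(S)$ and $g'\in M^\infty$, the function $H(\chi g')$ vanishes outside
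\[
 W=\{y\in\R^d:y_1\in[-D,D+1]+q\Z\}.
\]
We claim that there are $\delta,A_1>0$ with the following property. For each measurable $M'\subseteq S$ with $\mu(M')<\delta$ there exists $g'\in M^\infty$ such that
\begin{equation}\label{eq:slab}
 \|H(\chi g')\|_{L^2}\geq A_1\|H\|_{HS},\quad H\in OPW(M').
\end{equation}

The Logvinenko--Sereda theorem states that a function with spectrum in a fixed bounded set has a fixed fraction of its $L^2$ norm on any given relatively dense set; see \cite{Kov01}. A nonempty open periodic set is relatively dense. The kernel $\kappa_H$ of $H\in OPW(S)$ is bandlimited to $[-D,D]^d$ along each diagonal $y\mapsto\kappa_H(y+t,y)$. Hence $\|H\chi\|_{HS}\geq4A_1\|H\|_{HS}$ for some $A_1>0$.

Fix a cube $Q\subseteq\R^{2d}$ of measure $10^{-8}$. By Lemma~\ref{lem:Minfty}, there exists $C$ such that $\|H\pi(0,\nu)g'\|_{L^2}\leq C\|H\|_{HS}$ for all $H\in OPW(S)$, all $\nu$, and all $g'$ with $\|\Phi_{g'}\|_{L^2(Q)\to L^2}\leq6$. Choose a partial sum $\chi_J$ of the Fourier series of $\chi$, with $2J+1$ terms, whose omitted coefficients have absolute sum $\theta\leq A_1/(C+1)$. Put $\delta=10^{-8}/(2J+1)$.

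For $H\in OPW(M')$, the spreading function of $H\chi_J$ vanishes outside a union of $2J+1$ translates of $M'$. Let $g'$ be given by Theorem~\ref{thm:small} for the union of these translates and $Q$. Then
\[
 \|H(\chi g')\|_{L^2}\geq\tfrac12\|H\chi_J\|_{HS}-C\theta\|H\|_{HS}\geq\big(2A_1-\tfrac\theta2-C\theta\big)\|H\|_{HS},
\]
which proves \eqref{eq:slab}.

\medskip\noindent\emph{Step 2: a delta train observed outside the slabs.}
Let $\ell$ be a large multiple of $q$. We use Lemma~\ref{lem:zak} with $\Lambda_0=\ell^{-1}\Z^d$, $\Lambda_1=\ell\Z^d$, $L=\ell^{2d}$ and $F=[0,1/\ell)^{2d}$. Let $I$ be the set of $t\in\Lambda_0\cap[D,\ell-D)^d$ for which $t+F_0$ misses $W$. Then $|I|\geq(1-\epsilon-o(1))L$.

For a nonzero vector $x$ indexed by $\Lambda\cap S$, consider the linear map
\begin{equation}\label{eq:band}
 c\mapsto\Big(\sum_\lambda x_\lambda(\pi(\lambda)c)_t\Big)_{t\in I}=\Big(\sum_sP_s(t)c_{t-s}\Big)_{t\in I},\qquad P_s(t)=\sum_\omega x_{(s,\omega)}e^{2\pi i\omega\cdot t}.
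\end{equation}
All indices $t-s$ lie in $[0,\ell)^d$. Let $s_0$ be the lexicographically smallest $s$ for which $P_s$ has a nonzero coefficient. The rows $t\in I$ with $P_{s_0}(t)\neq0$ and the corresponding columns $t-s_0$ form a triangular matrix with nonzero diagonal.

Up to a monomial factor, $P_{s_0}$ is a polynomial of degree at most $2D\ell$ in each variable $e^{2\pi it_j/\ell}$, and each variable takes $\ell^2$ values. So $P_{s_0}$ vanishes at no more than $2dDL/\ell$ points. For large $\ell$, the map \eqref{eq:band} thus has rank at least $(1-2\epsilon)L$, whatever $x\neq0$ is.

Let $\Gamma\subseteq\Lambda\cap S$ with $|\Gamma|\leq(1-3\epsilon)L$. The pairs $([x],c)\in\mathbb P(\C^\Gamma)\times\C^L$ for which \eqref{eq:band} vanishes form an algebraic set of dimension at most $|\Gamma|-1+2\epsilon L<L$. Hence, for almost every $c$, the expression \eqref{eq:band} is injective in $x\in\C^\Gamma$. Fix one $c$ that works for all of these finitely many $\Gamma$.

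For $u\in F$ put $\Gamma(u)=\{\lambda\in\Lambda:u+\lambda\in M\}\subseteq\Lambda\cap S$. As $\ell\to\infty$,
\[
 L\int_F\Big|\frac{|\Gamma(u)|}L-\mu(M)\Big|\,du\to0.
\]
Indeed, this is a statement on Riemann sums of $\one_M$. It is clear for continuous compactly supported functions, and it extends by approximation in $L^1$. So $F'=\{u\in F:|\Gamma(u)|>(1-3\epsilon)L\}$ satisfies $L\mu(F')\to0$. For large $\ell$, the set $M'=M\cap(F'+\Lambda)$ then has measure at most $(2D+1)^{2d}L\mu(F')<\delta$. Fix such an $\ell$. By Lemma~\ref{lem:zak}, there exists $A_0>0$ with
\begin{equation}\label{eq:good}
 \|\Phi_{g_c}\eta\|_{L^2(\R^d\setminus W)}\geq A_0\|\eta\one_{M\setminus M'}\|_{L^2},\quad\eta\in L^2(M).
\end{equation}

\medskip\noindent\emph{Step 3: combination.}
Take $g'$ from Step 1 and put $g=g_c+a\chi g'\in M^\infty$. By \eqref{eq:slab}, we can choose $a$ so large that $\|\Phi_g\eta'\|\geq\|\eta'\|$ for all $\eta'\in L^2(M')$. Let $B$ be the norm of $\Phi_g$ on $L^2(M)$.

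Split $\eta\in L^2(M)$ as $\eta'+\eta''$ with $\eta'=\eta\one_{M'}$. Since $\Phi_g\eta=\Phi_{g_c}\eta$ outside $W$, \eqref{eq:good} gives $\|\eta''\|\leq A_0^{-1}\|\Phi_g\eta\|$. Then
\[
 \|\eta'\|\leq\|\Phi_g\eta\|+B\|\eta''\|\leq(1+B/A_0)\|\Phi_g\eta\|.\tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:necessary}}

Both parts rest on a density formula of Landau type \cite{Lan67}, which we prove by the comparison method of Nitzan and Olevskii \cite{NO12}. Write $\varphi_u=\pi(u)\varphi$, and let $B_R$ be the ball of radius $R$ around $0$ in $\R^{2d}$.

\begin{lemma}\label{lem:density}
Let $M$ be bounded with $\mu(M)>0$, and let $g$ identify $OPW(M)$. If $P$ is the orthogonal projection onto $\Phi_gL^2(M)$, then
\[
 \lim_{R\to\infty}\frac1{\mu(B_R)}\int_{B_R}\|P\varphi_u\|^2\,du=\mu(M).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the restriction of $\Phi_g$ to $L^2(M)$ and $\Psi=(\Phi^*\Phi)^{-1}\Phi^*$. The functions $x_w=\overline{e_w}\one_M$ and $\varphi_u$ form continuous Parseval frames for $L^2(M)$ and $L^2(\R^d)$. So the function $k(w,u)=\langle\Phi x_w,\varphi_u\rangle\langle\Psi\varphi_u,x_w\rangle$ satisfies
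\[
 \int k(w,u)\,du=\mu(M),\qquad\int k(w,u)\,dw=\|P\varphi_u\|^2.
\]
Its second factor has uniformly bounded $L^2$ norm in each variable separately.

By \eqref{eq:cov}, the first factor equals $\int_Me_{u-w}\overline{V_{\pi(u)^*g}\varphi}$. As $g\in M^\infty$, the functions $V_{\pi(u)^*g}\varphi$ and all their derivatives are bounded near $M$, uniformly in $u$. After a smooth cutoff, their Fourier transforms are dominated by one integrable function. Convolving it with the modulus of the Fourier transform of $\one_M$, we find an even function $h\in L^2$ with $|\langle\Phi x_w,\varphi_u\rangle|\leq h(u-w)$. By Cauchy--Schwarz,
\[
 \Big|\mu(M)\mu(B_R)-\int_{B_R}\|P\varphi_u\|^2du\Big|\leq C\mu(B_R)^{1/2}\Big(\int_{B_R}\int_{\R^{2d}\setminus B_R}h(u-w)^2\,du\,dw\Big)^{1/2},
\]
and the right side is $o(\mu(B_R))$.
\end{proof}

Part 1 follows by applying the lemma to a bounded subset of $M$ of measure greater than one.

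For part 2 we compare $M$ with small translates of itself. This idea comes from nonexistence proofs for Riesz bases of exponentials, see \cite{KNO23}. We also recall, but have not consulted, a 2026 preprint of Ortega-Cerd\`a on balls and triangles in that setting. Suppose that $g$ identifies $OPW(M)$ with lower bound $A$.

\medskip\noindent\emph{Step 1: we may assume that $\Phi_g$ maps $L^2(M)$ onto $L^2(\R^d)$.}
Since $\mu(M)=1$, Lemma~\ref{lem:density} and averaging give points $u_n$ with $\int_{u_n+B_n}\|(I-P)\varphi_u\|^2du\to0$. By \eqref{eq:cov}, $g_n=\pi(u_n)^*g$ is an identifier with the same bounds, and its range projection is $P_n=\pi(u_n)^*P\pi(u_n)$. The functions $u\mapsto\|(I-P_n)\varphi_u\|$ are equicontinuous and tend to zero locally in $L^2$. Hence $P_n\to I$ strongly.

Let $g_\infty$ be a weak-$\ast$ limit of a subsequence. It is an identifier by Lemma~\ref{lem:Minfty}. For $f\in\mathcal S$ we have $\|V_{g_n}f\|_{L^2(M)}\geq A\|P_nf\|$, so bounded convergence gives $\|V_{g_\infty}f\|_{L^2(M)}\geq A\|f\|$. Thus the adjoint of $\Phi_{g_\infty}$ on $L^2(M)$ is bounded below. Replace $g$ by $g_\infty$.

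\medskip\noindent\emph{Step 2: regularity in the direction $\nu_1$.}
Let $\tau_s$ denote translation by $s$ in the variable $\nu_1$. Call a bounded family $(y_h)$ in $L^2_{loc}(\R^{2d})$ \emph{regular} if $\sup_h\|\tau_sy_h-y_h\|_{L^2(S)}\to0$ as $s\to0$, for every bounded set $S$. Call a set $\epsilon$-\emph{thin} if it meets each line parallel to the $\nu_1$-axis in measure at most $\epsilon$.

A regular family is uniformly close to its averages $\delta^{-1}\int_0^\delta\tau_sy_h\,ds$. For fixed $\delta$, Cauchy--Schwarz shows that these have norm $O(\sqrt\epsilon)$ on $\epsilon$-thin subsets of a given bounded set. Hence the $L^2$ norm of $y_h$ on such subsets tends to zero with $\epsilon$, uniformly in $h$.

The symmetric difference of $M$ and its translate by $s$ in $\nu_1$ is $2|s|$-thin. So multiplication by $\one_M$ preserves regularity. The map $y\mapsto V_g\Phi_gy$ commutes with $\tau_s$. By Lemma~\ref{lem:Minfty}, it therefore preserves regularity of families supported in a fixed bounded set.

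Let $\Phi$ again be the restriction of $\Phi_g$ to $L^2(M)$, so that $\Phi^*=\one_MV_g$. The operator $(\Phi^*\Phi)^{-1}$ is a norm limit of polynomials in $\Phi^*\Phi$. Consequently, $\Phi^{-1}\Phi_g=(\Phi^*\Phi)^{-1}\Phi^*\Phi_g$ also preserves regularity of such families.

\medskip\noindent\emph{Step 3: the contradiction.}
For $0<h<\frac12$, let $M_h$ be the translate of $M$ by $-h$ in the variable $t_1$. Let $x_h$ be the $L^2$-normalized indicator function of
\[
 \{-h<t_1<0,\ |\nu_1|<\tfrac12\}\times(0,1)^{2d-2}\subseteq M_h\setminus M.
\]
The family $(x_h)$ is regular, hence so is $y_h=\Phi^{-1}\Phi_gx_h\in L^2(M)$. The set $M\setminus M_h$ is $2h$-thin. Therefore
\[
 \Phi_g(x_h-y_h\one_{M\cap M_h})=\Phi_g(y_h\one_{M\setminus M_h})\to0\quad\text{as }h\to0.
\]
But $x_h-y_h\one_{M\cap M_h}$ lies in $L^2(M_h)$ and has norm at least one, and $g$ identifies $OPW(M_h)$ with lower bound $A$. This is a contradiction. \hfill$\square$

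\section{Outlook}\label{sec:outlook}

\subsubsection*{Unbounded sets of measure close to one.}
The proof of Theorem~\ref{thm:bounded} needs boundedness to separate the responses to its two inputs, and to obtain the upper bound for the periodic input. The proof of Theorem~\ref{thm:finite} produces an error of order $\sqrt{|\Gamma|/p}$, so it is confined to small densities. The argument for Theorem~\ref{thm:small} would cover all measurable sets of measure less than one if the following question had a positive answer.

\begin{question}
Let $\alpha<1$. Is there $\kappa(\alpha)$ such that, for every prime $p$ and every $\Gamma\subseteq\Z_p^2$ with $|\Gamma|\leq\alpha p$, some $X(c)$ has condition number at most $\kappa(\alpha)$?
\end{question}

\subsubsection*{Construction of identifiers.}
The window in Theorem~\ref{thm:finite} is obtained by a topological argument. We know no efficient way to compute it.

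\begin{thebibliography}{WPK15}\small

\bibitem[AS26]{AS26} E. Akbas and S. Sra. A proof of the Matrix Spencer conjecture. arXiv:2608.28816, 2026.

\bibitem[Ban93]{Ban93} W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 1993.

\bibitem[Bel69]{Bel69} P. A. Bello. Measurement of random time-variant linear channels. \emph{IEEE Trans. Inform. Theory} 15, 1969.

\bibitem[Gr\"o01]{Gro01} K. Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem[Gro03]{Grom03} M. Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13, 2003.

\bibitem[Kai62]{Kai62} T. Kailath. Measurements on time-variant communication channels. \emph{IRE Trans. Inform. Theory} 8, 1962.

\bibitem[Kat26]{Kat26} T. Kathuria. A walk from free probability to matrix discrepancy I: Matrix Spencer. arXiv:2609.18914, 2026.

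\bibitem[Kla18]{Kla18} B. Klartag. Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets. \emph{J. Geom. Anal.} 28, 2018.

\bibitem[KNO23]{KNO23} G. Kozma, S. Nitzan and A. Olevskii. A set with no Riesz basis of exponentials. \emph{Rev. Mat. Iberoam.} 39, 2023.

\bibitem[Kov01]{Kov01} O. Kovrijkine. Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129, 2001.

\bibitem[KP06]{KP06} W. Kozek and G. E. Pfander. Identification of operators with bandlimited symbols. \emph{SIAM J. Math. Anal.} 37, 2005/06.

\bibitem[Lan67]{Lan67} H. J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.} 117, 1967.

\bibitem[Lea91]{Lea91} I. J. Leary. The integral cohomology rings of some $p$-groups. \emph{Math. Proc. Cambridge Philos. Soc.} 110, 1991.

\bibitem[Leh99]{Leh99} F. Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121, 1999.

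\bibitem[LPW05]{LPW05} J. Lawrence, G. E. Pfander and D. Walnut. Linear independence of Gabor systems in finite dimensional vector spaces. \emph{J. Fourier Anal. Appl.} 11, 2005.

\bibitem[Mal15]{Mal15} R.-D. Malikiosis. A note on Gabor frames in finite dimensions. \emph{Appl. Comput. Harmon. Anal.} 38, 2015.

\bibitem[NO12]{NO12} S. Nitzan and A. Olevskii. Revisiting Landau's density theorems for Paley--Wiener spaces. \emph{C. R. Math. Acad. Sci. Paris} 350, 2012.

\bibitem[NOU16]{NOU16} S. Nitzan, A. Olevskii and A. Ulanovskii. Exponential frames on unbounded sets. \emph{Proc. Amer. Math. Soc.} 144, 2016.

\bibitem[Pfa10]{Pfa10} G. E. Pfander. Sampling of operators. arXiv:1010.6165, 2010.

\bibitem[PR10]{PR10} G. E. Pfander and H. Rauhut. Sparsity in time-frequency representations. \emph{J. Fourier Anal. Appl.} 16, 2010. arXiv:0711.2503.

\bibitem[PW06]{PW06} G. E. Pfander and D. Walnut. Measurement of time-variant linear channels. \emph{IEEE Trans. Inform. Theory} 52, 2006.

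\bibitem[PW16]{PW16} G. E. Pfander and D. Walnut. Sampling and reconstruction of operators. \emph{IEEE Trans. Inform. Theory} 62, 2016. arXiv:1503.00628.

\bibitem[Vol00]{Vol00} A. Yu. Volovikov. On the index of $G$-spaces. \emph{Sb. Math.} 191, 2000.

\bibitem[Was69]{Was69} A. G. Wasserman. Equivariant differential topology. \emph{Topology} 8, 1969.

\bibitem[WPK15]{WPK15} D. Walnut, G. E. Pfander and T. Kailath. Cornerstones of sampling of operator theory. arXiv:1502.03451, 2015.

\end{thebibliography}

\end{document}
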